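\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\def\qed{$\Box$}

\begin{document}
\title{Stable Equivalence of Knots in Higher Dimensions\\ and Spin Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Virtual $n$-knots are stable equivalence classes of knots in thickened $(n+1)$-manifolds. For $n=1$, distinct classical knots remain distinct as virtual knots. We show that this fails for every $n\geq 2$. For $n=2$ the examples are surfaces of each positive genus. For $n\geq 3$ they are arbitrarily large families of knotted spheres with different exteriors. As an application, Kuperberg's uniqueness theorem is shown to have no analogue in higher dimensions.
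\end{abstract}

\section{Introduction}

Carter, Kamada and Saito \cite{CKS} identified Kauffman's virtual knots \cite{Kau} with knot diagrams on surfaces up to stable equivalence. Their idea is to retain only a neighborhood of the diagram, and to let it be embedded in any other surface. This does not identify distinct classical knots \cite{GPV,Kau}, and so virtual knot theory extends the classical theory. Kuperberg \cite{Kup} proved the stronger result that the representative of least genus is unique.

Winter \cite{Win} carried the definition of \cite{CKS} over to all dimensions, and extended invariants such as the group and the quandle. The proofs for $n=1$ rely on $3$-manifold topology and do not carry over. To our knowledge it has remained open, for every $n\geq2$, whether classical $n$-knots embed in virtual $n$-knots. We show that they do not.

\begin{theorem}\label{main}
{\rm (a)} For each $g\geq1$ there are two stably equivalent closed connected oriented surfaces of genus $g$ in $S^4$ such that no diffeomorphism of $S^4$ takes one to the other.

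{\rm (b)} For each $n\geq3$ and $r\geq1$ there are $r+1$ stably equivalent knotted $n$-spheres in $S^{n+2}$ whose exteriors are pairwise non-diffeomorphic.
\end{theorem}

The examples come from re-embedding a neighborhood $S^1\times D^n$ of the projection with a full twist. This amounts to a Gluck twist \cite{Glu} along an unknotted sphere missing the knot, and it changes the spin structure near the knot.

For $g=1$ the surfaces in (a) are the spun torus and Boyle's turned torus \cite{Boy}. These are known to differ, and our contribution is to observe that they are stably equivalent. Most of the work goes into (b), where the knot itself has no loop on which the twist could be seen. Framings along circles were used in \cite{CS,Gor,Suc} to distinguish knots with a common exterior, and our invariant is in that tradition. Our surgery construction adapts the method of Kervaire \cite{Ker}.

We leave two cases undecided. One is that of $2$-spheres in $S^4$. The other is that of the theories \cite{Tak,KOS} defined by local moves on virtual diagrams in ${\mathbb R}^3$; we do not claim that our twist is a composition of those moves.

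Section~2 contains the definitions and the twist. Surfaces are treated in Section~3. A cobordism invariant is set up in Section~4, and the knotted spheres are constructed in Section~5.

\section{Stable equivalence and twisting}

Manifolds and embeddings are smooth, corners are rounded, and $I=[0,1]$. Consider pairs $(M,L)$, where $M$ is a compact oriented $(n+1)$-manifold and $L$ is a closed oriented $n$-manifold in the interior of $M\times I$. Write $(M_1,L_1)\overset{e}{\sim}(M_2,L_2)$ if there are orientation-preserving embeddings $f_1,f_2$ of $M_1,M_2$ in a compact oriented $(n+1)$-manifold $M_3$ for which $(f_1\times{\rm id})(L_1)$ and $(f_2\times{\rm id})(L_2)$ are isotopic in $M_3\times I$.

\begin{definition}{\rm (\cite{CKS} for $n=1$, \cite{Win} in general)\quad
The equivalence relation generated by $\overset{e}{\sim}$ is called {\em stable equivalence} and is denoted by $\sim$. The class of a pair with $L$ connected is a {\em virtual $n$-knot}.
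}\end{definition}

A {\em classical} knot $L\subset S^{n+2}$ can be moved into a collar $S^{n+1}\times I$ of the equator, uniquely up to isotopy in the collar. We regard it as the pair $(S^{n+1},L)$.

Let $n\geq2$ and $V=S^1\times D^n$. Fix a standard orientation-preserving embedding $j:V\to S^{n+1}$. Put
$$\tau:V\to V,\qquad \tau(\theta,x)=(\theta,R_\theta x),$$
where $R_\theta$ rotates the first two coordinates through the angle $\theta$. Let $E=V\times I\cong S^1\times D^{n+1}$, and define
$$e_i=(j\circ\tau^i)\times{\rm id}:E\to S^{n+1}\times I\subset S^{n+2}\qquad(i=0,1).$$
These embeddings have the same image. The closure of its complement is $C\cong D^2\times S^n$. Let $z$ be a generator of $\pi_1(\partial E)\cong\Z$.

\begin{lemma}\label{twist}
Let $L$ be a closed connected oriented $n$-manifold in the interior of $E$, and put $L_i=e_i(L)$.
\begin{enumerate}
\item[{\rm (1)}] $L_0\sim L_1$, and $L_0\#J\sim L_1\#J$ for every classical knot $J$.
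\item[{\rm (2)}] $\pi_1(S^{n+2}\setminus L_i)=\pi_1(E\setminus L)/\langle\!\langle z\rangle\!\rangle$.
\item[{\rm (3)}] The spin structures on $E$ pulled back from $S^{n+2}$ by $e_0$ and $e_1$ differ by the non-zero class of $H^1(E;\Z/2)$.
\end{enumerate}
\end{lemma}
{\it Proof.\/}
Using the embeddings $j$ and $j\circ\tau$, we have
$$(S^{n+1},L_0)\overset{e}{\sim}(V,L)\overset{e}{\sim}(S^{n+1},L_1).$$
The same applies after $J$ is tied into $L$ in a small ball of $E$. This gives (1). Since $C$ is simply connected, (2) follows from van Kampen's theorem. Along the core circle of $E$, the derivative of $\tau\times{\rm id}$ in the product framing is the loop $\theta\mapsto R_\theta$. This loop generates $\pi_1SO(n+2)$, which gives (3). \qed

\section{Spun and turned surfaces}

Let $F\subset S^4$ be a closed connected oriented surface. Up to homotopy, its normal bundle has exactly one trivialization for which pushing off induces the zero map $H_1(F)\to H_1(S^4\setminus F)$. This trivialization determines a homomorphism
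$$p_F:\pi_1(F)\to\pi_1(S^4\setminus F)$$
and a spin structure on $F$. The spin structure is recorded by the Rochlin form $q_F:H_1(F;\Z/2)\to\Z/2$. For a simple closed curve $c\subset F$, the value $q_F[c]$ is $0$ if the spin structure induced on $c$ bounds, and is $1$ otherwise. A diffeomorphism of pairs preserves both $\ker p_F$ and $q_F$.

Take $n=2$. Let $J$ be a non-trivial knot in the interior of $D^2\times I$, with group $\pi_J$ and preferred longitude $\lambda$. Let $F\subset E$ be the connected sum of the torus $S^1\times J$ with an unknotted surface of genus $g-1$ lying in a small ball. Let $c=S^1\times\{{\rm point}\}$ be a curve on $F$ missing this ball.

\begin{proposition}\label{surfaces}
No diffeomorphism of $S^4$ takes $F_0=e_0(F)$ to $F_1=e_1(F)$.
\end{proposition}
{\it Proof.\/}
The unknotted summand does not change the group, so $\pi_1(E\setminus F)=\langle z\rangle\times\pi_J$. By Lemma~\ref{twist}\,(2), both $F_0$ and $F_1$ have group $\pi_J$.

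Push $F$ off in $E$ using the preferred framing of $J$ and the standard framing of the unknotted summand. In $\pi_J$, the curve $c$ and the curves on the unknotted summand become trivial, and $J$ becomes $\lambda$. All these classes are null-homologous. Hence this single push-off in $E$ gives the preferred trivialization for both $F_0$ and $F_1$.

Identify each $F_i$ with $F$ by $e_i$. For a suitable orientation of $c$ we then have
$$p_{F_i}(x)=\lambda^{x\cdot c}\qquad (x\in\pi_1(F),\ i=0,1),$$
where $x\cdot c$ is the intersection number. Since $J$ is non-trivial, $\lambda$ has infinite order. Thus $\ker p_{F_i}=\{x: x\cdot c=0\}$.

A diffeomorphism taking $F_0$ to $F_1$ preserves this subgroup, and so takes $[c]$ to $\pm[c]$. It follows that $q_{F_0}[c]=q_{F_1}[c]$. But these two values are computed from the same framed curve in $E$, and this curve generates $H_1(E)$. They are different by Lemma~\ref{twist}\,(3), a contradiction. \qed

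\bigskip

Together with Lemma~\ref{twist}\,(1), this proves Theorem~\ref{main}\,(a). Abstract diagrams \cite{KK} have an evident analogue for surfaces: the regular neighborhood of a generic projection, with its crossing information.

\begin{corollary}
A knotted surface in $S^4$ is not determined by its abstract diagram.
\end{corollary}
{\it Proof.\/}
Make the projection of $F$ to $V$ generic. Its images under $j$ and $j\circ\tau$ are diagrams of $F_0$ and $F_1$ with the same abstract diagram. \qed

\section{Spin cobordisms of knot exteriors}

From now on $n\geq3$ and $m=n+2$. We write $\Omega_*$ for spin bordism. Recall that $\Omega_1({\rm point})=\Z/2$ is generated by the circle with its non-bounding spin structure. The following standard property of relative bordism will be used repeatedly.

\begin{quote}
$(*)$\quad Let $f:(W,\partial W)\to(B,A)$ be a map from a compact spin manifold. If $f$ sends the closure of the complement of a compact codimension zero submanifold $W_0$ into $A$, then $[W,f]=[W_0,f|_{W_0}]$ in $\Omega_*(B,A)$.
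\end{quote}

\begin{definition}{\rm
Let $X$ be the exterior of a knotted $n$-sphere in $S^m$. Let $H$ be a normal subgroup of $\pi_1(X)$ contained in the commutator subgroup. Choose an aspherical complex $B$ with a circle $S^1$ as a subcomplex, and a map
$$f:(X,\partial X)\to(B,S^1)$$
that induces an isomorphism $\pi_1(\partial X)\to\pi_1(S^1)$ and an epimorphism $\pi_1(X)\to\pi_1(B)$ with kernel $H$. For a spin structure $s$ on $X$, put
$$b_H(X,s)=[X,s,f]\in\Omega_m(B,S^1).$$
When $H$ is trivial we write $b(X,s)$.
}\end{definition}

Since $B$ and $S^1$ are aspherical, any two choices are related by a homotopy equivalence of pairs. So whether $b_H(X,s)$ vanishes depends only on $(X,s,H)$, and this is preserved by diffeomorphisms. The non-zero classes that we need come from homology spheres.

\begin{lemma}\label{sphere}
For each $k\geq3$ there is an integral homology $k$-sphere $Y$ with the following properties. Its group $\Gamma$ contains an element of infinite order, and there is a map $u:B\Gamma\to S^k$ whose composition with the classifying map $Y\to B\Gamma$ has degree $\pm1$.
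\end{lemma}
{\it Proof.\/}
For $k=3$ take an aspherical homology sphere, such as $\Sigma(2,3,7)$. Suppose that $Y$, $\Gamma$ and $u$ are given in dimension $k$. Let $Y^\circ$ be $Y$ minus an open ball. Then $Y'=\partial(Y^\circ\times D^2)$ is a homology $(k+1)$-sphere with group $\Gamma$. Choose a circle $\gamma\subset Y'$ of infinite order in $\Gamma$, and let $Y''$ be its exterior. Put
$$Y^+=(Y^\circ\times S^1)\cup_{S^{k-1}\times S^1}Y''.$$
The first piece has the homology of the factor $S^1$ of the common boundary. By Alexander duality the second has the homology of the factor $S^{k-1}$. Hence $Y^+$ is a homology $(k+1)$-sphere by the Mayer--Vietoris sequence.

Since $\gamma$ has codimension at least $3$, the group of $Y^+$ is $\Gamma^+=(\Gamma\times\Z)*_{\Z}\Gamma$. Both edge maps are injective. Therefore a model of $B\Gamma^+$ is obtained by joining $\{*\}\times S^1\subset B\Gamma\times S^1$ to $\gamma$ in a second copy of $B\Gamma$ by a cylinder. Define $u^+:B\Gamma^+\to S^{k+1}$ to be
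$$B\Gamma\times S^1\xrightarrow{\,u\times{\rm id}\,}S^k\times S^1\longrightarrow S^k\wedge S^1$$
on the first part, and constant on the rest. The composite $Y^+\to S^{k+1}$ collapses $Y''$ and has degree $\pm1$. \qed

\bigskip

Fix $Y$, $\Gamma$ and $u$ as in Lemma~\ref{sphere} with $k=m-1$. Let
$$\pi=(\Gamma\times\Gamma)\rtimes\langle t\rangle,$$
where $t$ has infinite order and acts by exchanging the factors. For $B\pi$ we take the mapping torus of the exchange map $w$ of $B\Gamma\times B\Gamma$. The base point sweeps out a circle $S^1\subset B\pi$ representing $t$. Put $W=Y\times S^1$, and let
$$y:W\longrightarrow Y\longrightarrow B\Gamma\times\{*\}\subset B\pi.$$
The homology sphere $Y$ has a unique spin structure. So $W$ has two, one for each spin structure on its circle factor.

\begin{lemma}\label{eta}
The class $[W,s,y]\in\Omega_m(B\pi,S^1)$ is zero if $s$ is the bounding structure on the circle factor, and is non-zero otherwise.
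\end{lemma}
{\it Proof.\/}
In the first case $Y\times D^2$ is a null-bordism. For the second, put $A=B\Gamma\times B\Gamma$, with projections $p_1,p_2$. The mapping torus gives an exact sequence
$$\Omega_m(A,*)\xrightarrow{\,1-w_*\,}\Omega_m(A,*)\longrightarrow\Omega_m(B\pi,S^1).$$
Consider the homomorphism
$$\Phi=(up_1)_*+(up_2)_*:\Omega_m(A,*)\to\Omega_m(S^{m-1},*)\cong\Omega_1({\rm point})=\Z/2,$$
where the isomorphism takes the preimage of a regular value. Since $\Phi w_*=\Phi$, it vanishes on the image of $1-w_*$. On the other hand, $up_2y$ is constant, and a regular preimage of $up_1y$ is an odd number of non-bounding circles. Hence $\Phi[W,s,y]\neq0$, and the class survives in $\Omega_m(B\pi,S^1)$. \qed

\section{Knotted spheres and Kuperberg's theorem}

We use the unknotting theorem in the following form.

\begin{theorem}\label{unknot}{\rm (\cite{Lev} for $n\geq4$, \cite{Sha} for $n=3$)}
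If the complement of a smooth $n$-sphere in $S^{n+2}$, $n\geq3$, is homotopy equivalent to a circle, then the sphere is unknotted. In particular its exterior is diffeomorphic to $S^1\times D^{n+1}$.
\end{theorem}

\begin{proposition}\label{pair}
There is an $n$-sphere $K\subset E$ with the following properties. The knots $K_i=e_i(K)$ both have group $\pi$ and meridian $t$. If $X_i$ is the exterior of $K_i$, then for one value of $i$ we have $b(X_i,s)=0$ for every $s$, and for the other we have $b(X_i,s)\neq0$ for every $s$.
\end{proposition}
{\it Proof.\/}
Let
$$G=(\Gamma\times\Gamma)\rtimes F(t,z),$$
where $F(t,z)$ is free, $t$ exchanges the factors, and $z$ acts trivially. This group is finitely presented, and $G/\langle\!\langle z\rangle\!\rangle=\pi$. Killing $t$ identifies the two commuting copies of the perfect group $\Gamma$, and so kills both. Hence $G/\langle\!\langle t\rangle\!\rangle=\langle z\rangle$.

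We use coefficients in $\Lambda=\Z[z,z^{-1}]$ through this last quotient. Its kernel $G_0$ is an extension of the free group on the elements $z^itz^{-i}$ by $\Gamma\times\Gamma$. Since $Y$ is a homology sphere, $H_1(\Gamma)=H_2(\Gamma)=0$, and the same holds for $\Gamma\times\Gamma$. The spectral sequence of the extension gives
\begin{equation}\label{hom}
H_1(G_0)=\Lambda\cdot t\cong\Lambda,\qquad H_2(G_0)=0.
\end{equation}

{\it Step 1: a cobordism from $W$.}
Identify $\pi_1(W)$ with $(\Gamma\times1)\times\langle z\rangle\subset G$. Then $H_*(W;\Lambda)=H_*(Y)$. Attach $1$- and $2$-handles to the top of $W\times I$ to obtain a cobordism $U_2$ with group $G$. Choose the framings so that $U_2$ is spin.

Since $H_1(Y)=H_2(Y)=0$, the sequence of the pair and (\ref{hom}) give
$$H_1(U_2,W;\Lambda)=\Lambda\cdot t,\qquad H_2(U_2,W;\Lambda)=H_2(U_2;\Lambda).$$
These are the cokernel and the kernel of a map of finitely generated free modules. The cokernel is free, so the kernel is stably free. After attaching further $2$-handles along trivial circles, with trivial framings, we may assume that the kernel is free.

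By Hopf's theorem for the infinite cyclic cover and (\ref{hom}), the map $\pi_2(U_2)\to H_2(U_2;\Lambda)$ is onto. Seen from its top boundary, $U_2$ has only handles of index at least $m-1\geq4$. So a basis of $H_2(U_2;\Lambda)$ is represented by $2$-spheres in the top boundary. As $m\geq5$, these can be taken embedded and disjoint. Their normal bundles are trivial because $U_2$ is spin.

Attach $3$-handles along these spheres. The result is a spin cobordism $U$ from $W$ to a closed $m$-manifold $M$, with $\pi_1(U)=G$. The only non-zero relative homology group is $H_1(U,W;\Lambda)=\Lambda\cdot t$. Seen from $M$, all handles of $U$ have index at least $m-2\geq3$. Hence $\pi_1(M)=G$, and every spin structure on $M$ extends uniquely over $U$.

\medskip
{\it Step 2: the knot.}
Choose disjoint circles in $M$ representing $t$ and $z$, with tubular neighborhoods $\nu_t$ and $\nu_z$. Attach a $2$-handle to $U$ along $\nu_t$. Call the result $U'$, its top boundary $N$, and the belt sphere of the new handle $K\cong S^n$. Then
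$$\pi_1(N)=\pi_1(U')=\langle z\rangle,\qquad H_*(U',W;\Lambda)=0.$$
By duality $H_*(U',N;\Lambda)=0$ as well. Thus $H_*(N;\Lambda)\cong H_*(Y)$ is $\Z$ in degrees $0$ and $m-1$, and is zero in all other degrees.

Let $E'=N\setminus{\rm int}\,\nu_z$, so that $\pi_1(E')=\langle z\rangle$. By excision $H_*(N,E';\Lambda)$ is concentrated in degree $m-1$. The map
$$H_{m-1}(N;\Lambda)\to H_{m-1}(N,E';\Lambda)$$
is Poincar\'e dual to the restriction $H^1(N;\Lambda)\to H^1(\nu_z;\Lambda)$. The latter is an isomorphism, because $\nu_z\subset N$ is an isomorphism on fundamental groups. Hence the universal cover of $E'$ is acyclic, and $E'\simeq S^1$.

Surgery on $\nu_z$ therefore turns $N$ into a homotopy $m$-sphere $\Sigma$, in which $E'$ is the exterior of an $n$-sphere. Take the connected sum with $-\Sigma$ in a small ball of $M\setminus(\nu_t\cup\nu_z)$, and put $M'=M\#(-\Sigma)$. We have $\Sigma\#(-\Sigma)\cong S^m$ by the $h$-cobordism theorem. So Theorem~\ref{unknot} gives a diffeomorphism $E'\#(-\Sigma)\cong E$, which we may take to preserve orientation. We use it to regard $K$ as a knot in $E$.

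The exterior of $K$ in $E$ is
$$X_E=M'\setminus{\rm int}(\nu_t\cup\nu_z).$$
Its group is $G$. The meridian of $K$ is $t$, and $z$ generates $\pi_1(\partial E)$. By Lemma~\ref{twist}\,(2), each $X_i=X_E\cup_{e_i}C$ has group $\pi$ and meridian $t$.

\medskip
{\it Step 3: the invariant.}
Choose $f:U\to B\pi$ inducing $G\to\pi$. Its restriction to $W$ is homotopic to $y$. We may assume that $f$ projects $\nu_t$ onto the circle $S^1\subset B\pi$, and that it sends $\nu_z$ and the small ball of Step~2 to the base point. Then $f$ also defines maps on $M'$ and $X_E$. Extending it by the constant map on $C$ gives a map $(X_i,\partial X_i)\to(B\pi,S^1)$ of the kind used to define $b(X_i,s)$.

Every spin structure on $X_E$ extends uniquely over $M'$, since $M'$ is obtained by adding handles of indices $m-1$ and $m$. It thereby determines spin structures on $M$, on $U$, and finally on $W$. For a spin structure $s$ on $X_i$, let $s_W$ be the one obtained in this way from $s|_{X_E}$. Applying $(*)$ three times and then using the cobordism $U$, we find
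$$b(X_i,s)=[X_E,f]=[M',f]=[M,f]=[W,s_W,y]\quad\mbox{in }\Omega_m(B\pi,S^1).$$

Two spin structures on $X_E$ differ by an element of ${\rm Hom}(G,\Z/2)$. They give the same structure on $W$ exactly when this element vanishes on $z$. Since $z$ is trivial in $\pi_1(X_i)$, the structure $s_W$ depends only on $i$. By Lemma~\ref{twist}\,(3), the structures that $X_E$ inherits from $S^m$ through $e_0$ and $e_1$ differ on $z$. So the two values of $i$ give the two spin structures of $W$. Lemma~\ref{eta} completes the proof. \qed

\bigskip

Write $\{K_0,K_1\}=\{P,Q\}$, where $b$ vanishes for $P$ and does not vanish for $Q$. For $0\leq a\leq r$, let $K^{(a)}$ be the connected sum of $a$ copies of $Q$ and $r-a$ copies of $P$. These $r+1$ knots are stably equivalent by Lemma~\ref{twist}\,(1). Theorem~\ref{main}\,(b) therefore follows from the next proposition.

\begin{proposition}\label{sums}
The exterior $X^{(a)}$ of $K^{(a)}$ determines $a$.
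\end{proposition}
{\it Proof.\/}
The manifold $X^{(a)}$ is the union of the exteriors of the summands, glued along neighborhoods of meridians in their boundaries. Its group is
$$\Pi=(A_1*\cdots*A_r)\rtimes\langle t\rangle,\qquad A_l\cong\Gamma\times\Gamma,$$
where $t$ normalizes each $A_l$. The free product is the commutator subgroup of $\Pi$.

Each $A_l$ is a non-trivial direct product and is perfect. Hence it is freely indecomposable and not infinite cyclic. By the Kurosh subgroup theorem, the conjugacy classes of $A_1,\dots,A_r$ in the commutator subgroup are determined by $\Pi$, up to their order. The same is then true of the subgroups
$$H_l=\langle\!\langle\,A_h: h\neq l\,\rangle\!\rangle\qquad(l=1,\dots,r).$$

We have $\Pi/H_l=\pi$. To compute $b_{H_l}(X^{(a)},s)$, we may use a map to $B\pi$ that classifies the exterior of the $l$th summand and sends the other exteriors into $S^1$. By $(*)$, the result is the invariant $b$ of the $l$th summand. So, for every spin structure $s$, exactly $a$ of the classes $b_{H_l}(X^{(a)},s)$ are non-zero. This count is preserved by diffeomorphisms. \qed

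\bigskip

Kuperberg's theorem \cite{Kup} says that two representatives of least genus of a virtual $1$-knot are related by a diffeomorphism of the surfaces and an isotopy. In higher dimensions this fails for any notion of complexity for which the sphere is minimal.

\begin{corollary}
For every $n\geq2$ some virtual $n$-knot has representatives $(S^{n+1},L_0)$ and $(S^{n+1},L_1)$ such that $(\varphi\times{\rm id})(L_0)$ is not isotopic to $L_1$ for any orientation-preserving diffeomorphism $\varphi$ of $S^{n+1}$.
\end{corollary}
{\it Proof.\/}
Take two of the knots in Theorem~\ref{main}. The projection of $L_0$ to $S^{n+1}$ is not onto, so it lies in a ball. The restriction of $\varphi$ to this ball is isotopic to the inclusion. Hence $(\varphi\times{\rm id})(L_0)$ is isotopic to $L_0$, which is not isotopic to $L_1$. \qed

\end{document}
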